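\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xfrac}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathbf{X}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\h}{\sfrac{1}{2}}
\newcommand{\li}{\leq_{\mathrm{I}}}

\title{\textsc{On the three-valued schemes for classical logic: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Why do exactly three families of three-valued truth tables yield classical logic under $st$-consequence? Da R\'e, Szmuc, Chemla and \'Egr\'e showed, by examining the tables cell by cell, that a scheme does so just in case it is Boolean normal and also falsity-collapsible, truth-collapsible or monotonic. We give a one-page proof that dispenses with this examination. A single three-valued valuation is compared with a classical valuation that sharpens it. The middle value is then matched with $0$, with $1$, or with both, and these are the three families. The characterizations for $ss$ and $tt$ take one more paragraph, and the method extends to arbitrary truth-functional connectives.
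\end{abstract}

\section{Recovering classical logic from three values}\label{sec:intro}

The aim of this paper is to simplify the proof of a classification due to Da R\'e, Szmuc, Chemla and \'Egr\'e \cite{dsce}. It lists the three-valued tables for negation, conjunction and disjunction that validate the classical inferences and no others.

The interesting case is that of strict-tolerant consequence, or $st$, for which an inference is valid unless its premises can all take the value $1$ while its conclusions all take the value $0$. Cobreros, \'Egr\'e, Ripley and van Rooij \cite{cerv} showed that $st$ gives classical logic over the Strong Kleene tables. Szmuc and Ferguson \cite{sf} and Ferguson \cite{ferguson} obtained the same result for the Weak Kleene tables. The main theorem of \cite{dsce} completes the list: there are $528$ such schemes, and they fall into three families. That paper also settles the other four notions of validity singled out in \cite{ces}, namely $ss$, $tt$, $ss\cap tt$ and $ts$.

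The classification has since been put to use, for instance in \cite{bd}, but we know of no proof other than the original one. Most of the work in that proof goes into showing that the list for $st$ is exhaustive. The three families are described in advance, and each table entry that departs from them is excluded by an inference chosen for the purpose. This leaves room for a question: \textit{can the three families be derived together, without inspecting the tables?} We show that they can. They correspond to the three nonempty sets of classical values with which the middle value can be matched.

Section~\ref{sec:definitions} fixes the terminology and outlines the argument. Section~\ref{sec:main} states the results for all five notions of validity, and Section~\ref{sec:discussion} compares the argument with earlier work and extends it to other connectives. The positive results are proved in Appendix~\ref{app:proofs}, from the definitions alone.

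\section{Definitions}\label{sec:definitions}

The notions of validity and the properties of schemes below are those of \cite{dsce}. We add one auxiliary notion, that of a closed relation.

\subsection{Logical consequence}

Let $\Lang$ be the set of formulae built with $\neg,\wedge,\vee$ from a denumerable set $P$ of atoms. We write $\star^{\CL}$ for the usual table of a connective $\star$ on the \textit{classical} values $0$ and $1$. A \textit{scheme} $\X$ assigns to each $n$-ary connective $\star$ an arbitrary $n$-ary operation $\star^{\X}$ on $\{0,\h,1\}$. An \textit{$\X$-valuation} is a function $v\colon\Lang\to\{0,\h,1\}$ such that
\[
v(\star(A_1,\dots,A_n))=\star^{\X}(v(A_1),\dots,v(A_n))
\]
for all connectives and formulae. A \textit{classical valuation} $w\colon\Lang\to\{0,1\}$ is defined in the same way from the tables $\star^{\CL}$. In both cases the values of the atoms can be chosen freely, and they determine the valuation. An \textit{inference} is a pair $(\Gamma,\Delta)$ of arbitrary sets of formulae, its premises and its conclusions.\footnote{This is the convention of \cite{dsce}. The results are the same if only finite sets are allowed; see Appendix~\ref{app:finite}.}

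\begin{definition}[Validity]
An inference belongs to $\vDash_2$ if no classical valuation gives $1$ to all its premises and $0$ to all its conclusions. It belongs to $\vDash^{ss}_{\X}$, $\vDash^{tt}_{\X}$, $\vDash^{st}_{\X}$ or $\vDash^{ts}_{\X}$ if no $\X$-valuation is a countermodel to it, in the sense of the corresponding column:
\[
\begin{array}{l|cccc}
 & ss & tt & st & ts\\ \hline
\text{every premise has its value in} & \{1\} & \{\h,1\} & \{1\} & \{\h,1\}\\
\text{every conclusion has its value in} & \{0,\h\} & \{0\} & \{0\} & \{0,\h\}
\end{array}
\]
The relation $\vDash^{ss\cap tt}_{\X}$ is the intersection of $\vDash^{ss}_{\X}$ and $\vDash^{tt}_{\X}$.
\end{definition}

\subsection{Properties of schemes: normality, monotonicity, collapsibility}

The \textit{information order} is defined by: $x\li y$ iff $x=\h$ or $x=y$. It is applied coordinatewise to tuples and pointwise to functions. For $\alpha\in\{0,1\}$, let $\tau_\alpha$ be the map that fixes $0$ and $1$ and sends $\h$ to $\alpha$.

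\begin{definition}
A scheme $\X$ is
\begin{itemize}
\item \textit{Boolean normal} if each $\star^{\X}$ agrees with $\star^{\CL}$ on classical arguments;
\item \textit{monotonic} if $\vec x\li\vec y$ implies $\star^{\X}(\vec x)\li\star^{\X}(\vec y)$, for each $\star$;
\item \textit{$\alpha$-collapsible} if $\tau_\alpha(\star^{\X}(\vec x))=\star^{\CL}(\tau_\alpha(x_1),\dots,\tau_\alpha(x_n))$, for each $\star$ and $\vec x$.
\end{itemize}
It is \textit{collapsible} if it is $0$-collapsible (\textit{falsity-collapsible}) or $1$-collapsible (\textit{truth-collapsible}).
\end{definition}

\subsection{Closed relations: overview of the proof}

\begin{definition}[Closed relation]
Given a scheme $\X$, a relation $R\subseteq\{0,\h,1\}\times\{0,1\}$ is \textit{closed} if, for every $n$-ary connective $\star$,
\[
(x_1,b_1),\dots,(x_n,b_n)\in R\quad\text{implies}\quad\bigl(\star^{\X}(\vec x),\star^{\CL}(\vec b)\bigr)\in R.
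\]
\end{definition}

Only three relations will matter:
\[
R_0=\{(0,0),(1,1),(\h,0)\},\qquad R_1=\{(0,0),(1,1),(\h,1)\},\qquad R_0\cup R_1.
\]
Note that $R_\alpha$ is the graph of $\tau_\alpha$, and that $R_0\cup R_1$ consists of the pairs $(x,b)$ with $b$ classical and $x\li b$.

The two inclusions between $\vDash^{st}_{\X}$ and $\vDash_2$ are characterized separately. All $st$-valid inferences are classically valid exactly when $\X$ is Boolean normal (Lemma~\ref{lem:upper}). All classically valid inferences are $st$-valid exactly when one of the three relations is closed (Lemma~\ref{lem:lower}). It then remains to recognize the three closure conditions as falsity-collapsibility, truth-collapsibility and monotonicity (Lemma~\ref{lem:names}).

\section{The characterization results}\label{sec:main}

The five theorems of this section are those of \cite[Section 3]{dsce}, the principal one being Theorem~\ref{thm:st}. From here on, $\X$ is an arbitrary scheme.

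\subsection{Negative cases: $ts$ and $ss\cap tt$}

These two cases need no simplification. We include essentially the original arguments for completeness.

\begin{theorem}
The relation $\vDash^{ts}_{\X}$ never coincides with $\vDash_2$.
\end{theorem}

\begin{proof}
A valuation with $v(p)=\h$ is a $ts$-countermodel to $(\{p\},\{p\})$.
\end{proof}

\begin{theorem}
The relation $\vDash^{ss\cap tt}_{\X}$ never coincides with $\vDash_2$.
\end{theorem}

\begin{proof}
Both $(\emptyset,\{p,\neg p\})$ and $(\{p,\neg p\},\emptyset)$ are classically valid. The first is $ss$-valid only if $\neg^{\X}(\h)=1$, and the second is $tt$-valid only if $\neg^{\X}(\h)=0$.
\end{proof}

\subsection{Positive cases: $ss$, $tt$ and $st$}

\begin{theorem}\label{thm:ss}
The relation $\vDash^{ss}_{\X}$ coincides with $\vDash_2$ exactly when $\X$ is falsity-collapsible.
\end{theorem}

\begin{theorem}\label{thm:tt}
The relation $\vDash^{tt}_{\X}$ coincides with $\vDash_2$ exactly when $\X$ is truth-collapsible.
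\end{theorem}

\begin{theorem}\label{thm:st}
The relation $\vDash^{st}_{\X}$ coincides with $\vDash_2$ exactly when $\X$ is Boolean normal and, in addition, monotonic or collapsible.
\end{theorem}

Theorem~\ref{thm:st} is proved in Appendix~\ref{app:st}, and Theorems~\ref{thm:ss} and~\ref{thm:tt} are proved together in Appendix~\ref{app:sstt}.

\section{Comparisons and extensions}\label{sec:discussion}

\subsection{Earlier arguments}

For the necessity half of Theorem~\ref{thm:st}, the proof in \cite{dsce} first obtains Boolean normality from eight test inferences. It then distinguishes three cases according to $\neg^{\X}(\h)$ and works through the cells of $\wedge^{\X}$ and $\vee^{\X}$. Seventeen further inferences are displayed, with the mirror-image cells and the third case left to the reader. Sufficiency takes one induction for each family, and $ss$ needs another induction and another list of test inferences. The proof given here has no test inferences tailored to the connectives and no case distinction on negation. One induction serves the three families, and it treats all connectives alike.

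The ingredients have a history. The idea of describing a valuation by the inference from its truths to its falsehoods is standard in two-valued multiple-conclusion logic; see Carnap \cite{carnap} and Shoesmith and Smiley \cite{shoesmith}. The corresponding link between inferences and the information order, for three and four values, is studied by French and Ripley \cite{fr}. Lemma~\ref{lem:diagram} is a form of that observation, and we do not claim it as new. Sharpening a three-valued countermodel to a classical one is the usual way to show that $st$ validates the classical inferences. It underlies the sufficiency proofs of \cite{dsce}; see also \cite{be}. Closed relations are the subuniverses of a direct product, familiar from universal algebra \cite{bs}. Our contribution is the first half of the proof of Lemma~\ref{lem:lower}: sharpening a single valuation produces a closed relation, for which there are only three candidates.

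\subsection{Other connectives}

The extension of the classification to further connectives is left open in \cite[Section 4]{dsce}. Our proofs use the identity of the connectives only once, in Lemma~\ref{lem:names}(b), to pass from the closure of $R_0\cup R_1$ to monotonicity. They therefore establish more.

\begin{theorem}\label{thm:general}
Replace $\neg,\wedge,\vee$ by any set of finitary connectives, each with a given two-valued table. Then Theorems~\ref{thm:ss} and~\ref{thm:tt} still hold, and $\vDash^{st}_{\X}$ coincides with $\vDash_2$ exactly when $\X$ is Boolean normal and one of $R_0$, $R_1$, $R_0\cup R_1$ is closed.
\end{theorem}

\begin{proof}
The proofs of Lemmas~\ref{lem:diagram}--\ref{lem:lower} and the proof in Appendix~\ref{app:sstt} apply word for word.
\end{proof}

In this generality the third family is larger than that of the Boolean normal monotonic schemes. Take the Strong Kleene operations $1-x$, $\min$ and $\max$. Add a ternary conjunction, interpreted by the numerical minimum except that $(0,0,\h)$ is sent to $\h$. The relation $R_0\cup R_1$ is closed for the unmodified tables, and changing an output to $\h$ cannot spoil this. The scheme is also Boolean normal, so it yields classical logic under $st$. Yet it is not collapsible, since its negation fixes $\h$. Nor is it monotonic, since $(0,\h,\h)\li(0,0,\h)$ while the respective outputs are $0$ and $\h$.

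\appendix

\section{Appendix: proofs}\label{app:proofs}

\subsection{A lemma common to $st$, $ss$ and $tt$}

Say that a function $u\colon\Lang\to\{0,\h,1\}$ \textit{refutes} an inference if it gives $1$ to all its premises and $0$ to all its conclusions. For a set $U$ of such functions, let $\vDash_U$ be the set of inferences that no member of $U$ refutes. Thus $\vDash_U$ is $\vDash_2$ when $U$ is the set of classical valuations, and it is $\vDash^{st}_{\X}$ when $U$ is the set of $\X$-valuations.

\begin{lemma}\label{lem:diagram}
${\vDash_{U'}}\subseteq{\vDash_{U}}$ iff for every $u\in U$ there is $u'\in U'$ with $u\li u'$.
\end{lemma}

\begin{proof}
If $u\li u'$, then $u'$ refutes whatever $u$ refutes, which gives the direction from right to left. Conversely, assume the inclusion and let $u\in U$. Since $u$ refutes the inference $(u^{-1}(1),u^{-1}(0))$, so does some $u'\in U'$, and this says that $u\li u'$.
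\end{proof}

Observe that if $u$ takes only classical values, then $u\li u'$ means $u=u'$.

\subsection{The proof for $st$}\label{app:st}

\begin{lemma}\label{lem:upper}
${\vDash^{st}_{\X}}\subseteq{\vDash_2}$ iff $\X$ is Boolean normal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diagram}, the inclusion says that every classical valuation is an $\X$-valuation. This holds if $\X$ is Boolean normal. Conversely, if it holds, evaluating $\star(p_1,\dots,p_n)$ with classical values $\vec b$ for the distinct atoms $p_1,\dots,p_n$ gives $\star^{\CL}(\vec b)=\star^{\X}(\vec b)$.
\end{proof}

\begin{lemma}\label{lem:lower}
${\vDash_2}\subseteq{\vDash^{st}_{\X}}$ iff one of $R_0$, $R_1$, $R_0\cup R_1$ is closed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diagram}, the inclusion says that for every $\X$-valuation $v$ there is a classical valuation $w$ with $v\li w$.

Suppose this is so. Choose an $\X$-valuation $v$ that gives the values $0$, $\h$, $1$ to three atoms, take a classical valuation $w$ with $v\li w$, and put
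\[
R=\{(v(A),w(A)) : A\in\Lang\}.
\]
This relation is closed: if the pairs $(x_i,b_i)$ come from formulae $A_i$, then $(\star^{\X}(\vec x),\star^{\CL}(\vec b))$ comes from $\star(A_1,\dots,A_n)$. Since $v$ takes all three values and $v\li w$, the relation $R$ consists of $(0,0)$, $(1,1)$, and one or both of $(\h,0)$ and $(\h,1)$. So it is $R_0$, $R_1$ or $R_0\cup R_1$.

Conversely, let $R$ be one of the three relations and suppose it is closed. Given an $\X$-valuation $v$, choose a classical valuation $w$ with $(v(p),w(p))\in R$ for each atom $p$. By induction, closure gives $(v(A),w(A))\in R$ for every formula $A$. Hence $v\li w$.
\end{proof}

\begin{lemma}\label{lem:names}
\textup{(a)} $R_\alpha$ is closed iff $\X$ is $\alpha$-collapsible. \textup{(b)} If $\X$ is Boolean normal, then $R_0\cup R_1$ is closed iff $\X$ is monotonic.
\end{lemma}

\begin{proof}
(a) As $R_\alpha$ is the graph of $\tau_\alpha$, the two definitions say the same thing.

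(b) By Boolean normality, closure of $R_0\cup R_1$ says that $\star^{\X}(\vec x)\li\star^{\X}(\vec y)$ whenever $\vec x\li\vec y$ and $\vec y$ is classical. So monotonicity implies closure. Conversely, assume closure. It remains to consider $\vec x\li\vec y$ with $\vec x\neq\vec y$ and $\vec y$ not classical. Then $\h$ occurs in $\vec y$, and more often in $\vec x$, so $\vec x=(\h,\h)$ and $\star$ is $\wedge$ or $\vee$. Comparing $\vec x$ with $(0,0)$ and with $(1,1)$ gives $\star^{\X}(\vec x)\li 0$ and $\star^{\X}(\vec x)\li 1$. Hence $\star^{\X}(\vec x)=\h\li\star^{\X}(\vec y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the two consequence relations coincide iff $\X$ is Boolean normal and one of $R_0$, $R_1$, $R_0\cup R_1$ is closed. Now apply Lemma~\ref{lem:names}.
\end{proof}

\subsection{The proof for $ss$ and $tt$}\label{app:sstt}

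\begin{proof}[Proof of Theorems~\ref{thm:ss} and~\ref{thm:tt}]
Let $U_\alpha=\{\tau_\alpha\circ v : v\text{ is an $\X$-valuation}\}$. By definition, $\vDash^{ss}_{\X}$ is $\vDash_{U_0}$ and $\vDash^{tt}_{\X}$ is $\vDash_{U_1}$. The members of $U_\alpha$ take only classical values. So, by Lemma~\ref{lem:diagram} applied to both inclusions, $\vDash_{U_\alpha}$ coincides with $\vDash_2$ iff $U_\alpha$ is the set of classical valuations. If it is, evaluating $\tau_\alpha\circ v$ at $\star(p_1,\dots,p_n)$, where $v(p_i)=x_i$, gives the equation that defines $\alpha$-collapsibility. Conversely, that equation makes each $\tau_\alpha\circ v$ a classical valuation. Every classical valuation $w$ then arises in this way, from the $\X$-valuation $v$ that agrees with $w$ on atoms.
\end{proof}

\section{Finite inferences}\label{app:finite}

Lemma~\ref{lem:diagram} uses inferences that may be infinite, as the statements of the theorems permit. A routine compactness argument, not needed above, shows that nothing depends on this convention.

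\begin{fact}
If $\vDash^{ss}_{\X}$, $\vDash^{tt}_{\X}$ or $\vDash^{st}_{\X}$ agrees with $\vDash_2$ on finite inferences, then it agrees with $\vDash_2$ on all inferences.
\end{fact}

\begin{proof}
Identify the $\X$-valuations with the points of the compact space $\{0,\h,1\}^P$, and the classical valuations with those of $\{0,1\}^P$. The requirement that a countermodel must meet at a given premise or conclusion depends on finitely many atoms, so it defines a topologically closed set. By compactness, an inference has a countermodel iff each of its finite parts has one. Each of the four relations is therefore determined by its finite inferences.
\end{proof}

\end{document}
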